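# The threshold for monochromatic cycle partitions of random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $r\ge2$ there is a constant $C$ such that, if $p\ge C(\log n/n)^{1/r}$, then with high probability every $r$-edge-colouring of $G(n,p)$ admits a partition of the vertex set into at most $1000r^4\log r$ monochromatic cycles. The order of $p$ is best possible. This proves a conjecture of Lang and Lo, and with it the weaker statement for cycle covers suggested by Korándi, Mousset, Nenadov, Škorić and Sudakov.

## 1. Introduction

Erdős, Gyárfás and Pyber [7] proved that the vertices of every $r$-edge-coloured complete graph can be partitioned into $O(r^2\log r)$ monochromatic cycles. As usual, single vertices and single edges count as cycles. For which $p$ does a bound depending only on $r$ hold with high probability (w.h.p.) in the random graph $G(n,p)$? The best previous results are the following.

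* Bal and DeBiasio [2] showed that if $p=o((\log n/n)^{1/r})$, then w.h.p. some $r$-colouring needs an unbounded number of monochromatic components to cover the vertices.
* Korándi, Mousset, Nenadov, Škorić and Sudakov [10] showed that if $p\ge n^{-1/r+\varepsilon}$, then $O(r^8\log r)$ monochromatic cycles cover the vertices. Their cycles may intersect. They suggested that the threshold for a bounded cover is $(\log n/n)^{1/r}$.
* Lang and Lo [11] obtained a partition into $1000r^4\log r$ monochromatic cycles for $p\ge2^9r^5n^{-1/(2r)}$. They conjectured that the threshold for a bounded partition has order $(\log n/n)^{1/r}$.
* Bucić, Korándi and Sudakov [4] established this threshold for covers by monochromatic trees. They also showed that $\Omega(r^2)$ trees are needed near it.

We prove the conjecture of Lang and Lo, with no increase in their number of cycles.

**Theorem 1.** *For every $r\ge2$ there is $C>0$ such that, if $np^r\ge C\log n$, then w.h.p. every $r$-edge-colouring of $G(n,p)$ admits a partition of the vertex set into at most $1000r^4\log r$ monochromatic cycles.*

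Together with [2], this shows that $(\log n/n)^{1/r}$ is the threshold both for partitions and for covers by boundedly many monochromatic cycles.

### Strategy

We start from the idea that Araújo, Pavez-Signé and Sanhueza-Matamala [1] used for Ramsey numbers of cycles in random graphs. They clean the coarse structure given by sparse regularity until only $O(1/p)$ vertices are exceptional. They then use the fact that minimum degree forces expansion in $G(n,p)$ to find cycles of exact length. We prove a robust partition version of this. Throughout, $G=G(n,p)$ and $V=V(G)$.

**Proposition A.** *For every $r\ge2$ there are $\lambda,K,C>0$ such that the following holds w.h.p. if $np^2\ge C\log n$. For every $r$-colouring of $G$ there are a set $Q$ with $|Q|\le K/p$ and a family $\mathcal P$ of at most $20r^2$ subsets of $V\setminus Q$ such that $G-Z$ can be partitioned into at most $25r^2$ monochromatic cycles whenever*
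$$Q\subseteq Z,\qquad |Z|\le (\log n)/p,\qquad |Z\cap P|\le\lambda|P|\ \text{ for all }P\in\mathcal P.\tag{1}$$

The main work is to cover the exceptional vertices.

**Proposition B.** *For all $r\ge2$ and $\lambda,K>0$ there is $C>0$ such that the following holds w.h.p. if $np^r\ge C\log n$. For every $r$-colouring of $G$, every set $Q$ with $|Q|\le K/p$ and every family $\mathcal P$ of at most $20r^2$ subsets of $V\setminus Q$, some set $Z$ satisfying (1) can be partitioned into at most $900r^4\log r$ monochromatic cycles.*

Theorem 1 follows at once from the two propositions.

The difficulty in Proposition B is that $Q$ depends on the colouring. At the threshold, $r$ vertices have only $O(\log n)$ common neighbours, and all of them may lie in $Q$. Paths joining vertices of $Q$ may therefore have to pass through other vertices of $Q$, which changes the set that remains to be covered. We resolve this in three steps.

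1. Harris's inequality gives an auxiliary graph on $Q$ with bounded independence number, all of whose edges can be routed through a sparse random set $U$.
2. Each vertex of $U\cap Q$ receives a switch that can remove it from a cycle partition of the auxiliary graph.
3. We embed both positions of every switch simultaneously, in such a way that the dependencies between switches are acyclic.

## 2. Preliminaries

Logarithms are natural and $n$ is large. We write $N(R)$ for the *common* neighbourhood in $G$ of a set $R$. For real $\kappa$, "$\kappa$-connected" means $\lceil\kappa\rceil$-connected. A *$\rho$-random* subset contains each element independently with probability $\rho$.

Besides the theorems of Dirac, Hall, Menger, Ramsey and Turán, and Chernoff's bounds, we use the following results.

* **Harris's inequality.** Decreasing events in a product probability space are positively correlated.
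* **Mader [13].** A graph of average degree at least $4k$ has a $k$-connected subgraph. So an $N$-vertex graph with at least $cN^2$ edges has a $(cN/4)$-connected subgraph, provided $cN\ge4$.
* **Chvátal–Erdős [5].** A graph on at least three vertices whose connectivity is at least its independence number is Hamiltonian.
* **Sárközy [14].** An $r$-coloured graph with independence number at most $\alpha$ can be partitioned into at most $25(\alpha r)^2\log(\alpha r)$ monochromatic cycles.
* **Haxell [8].** Let $(\mathcal H_e)_{e\in E}$ be families of nonempty sets of size at most $L$. Suppose that for every nonempty $I\subseteq E$ and every set $T$ with $|T|\le2L|I|$, some member of $\bigcup_{e\in I}\mathcal H_e$ is disjoint from $T$. Then one can choose pairwise disjoint sets, one from each $\mathcal H_e$.
* **Draganić, Montgomery, Munhá Correia, Pokrovskiy and Sudakov [6].** There is an integer $\Lambda\ge2$ such that a graph on $N\ge3$ vertices is Hamiltonian if both of the following hold. Every set $X$ with $|X|<N/(2\Lambda)$ has at least $\Lambda|X|$ neighbours outside $X$. Any two disjoint sets of size at least $N/(2\Lambda)$ are joined by an edge.

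The sparse regularity lemma is stated in Section 5. We also need a simple consequence of Menger's theorem.

**Fact 2.** *In a $2\gamma N$-connected graph on at most $N$ vertices, any two vertices are joined by at least $\gamma N$ internally disjoint paths with at most $1/\gamma$ internal vertices each.*

Indeed, among $2\gamma N$ internally disjoint paths, fewer than $\gamma N$ can be longer than this.

**Lemma 3.** *Fix $k\ge2$ and $0<\delta<1/2$. If $C$ is large and $np^k\ge C\log n$, then w.h.p. the following hold.*

* **(G1)** *Every $k$-set $R$ has $(1-\delta)np^k\le|N(R)|\le(1+\delta)np^k$.*
* **(G2)** *If each of $t$ distinct $k$-sets has at least $3\delta np^k$ common neighbours in a set $F$, then $|F|\ge\delta np^k\min\{t,\delta/p\}$.*
* **(G3)** *Any two disjoint sets of size at least $20(\log n)/p$ are joined by an edge.*
* **(G4)** *Every set $X$ spans at most $p|X|^2+2|X|\log n$ edges.*
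* **(G5)** *All disjoint $X,Y$ satisfy $\frac12p|X||Y|-2n\le e(X,Y)\le2p|X||Y|+2n$.*
* **(G6)** *If $R_1,\dots,R_t$ are disjoint pairs and $T$ is a set of at most $3t$ other vertices, then $\sum_j|N(R_j)\cap T|\le6t^2p^2+6t\log n$.*

*Proof.* (G1) follows from Chernoff's bound.

For (G2) we may assume $t\le\lceil\delta/p\rceil$, so that $(t-1)p\le\delta$ and $kt=o(n)$. Fix distinct $k$-sets $R_1,\dots,R_t$. The vertices outside them belong to $\bigcup_jN(R_j)$ independently, each with probability at least
$$tp^k-\tbinom t2p^{k+1}\ge(1-\delta/2)tp^k.$$
Hence $|\bigcup_jN(R_j)|\ge(1-\delta)tnp^k$ with probability at least $1-n^{-2kt}$. So w.h.p. this holds for all such families. Together with (G1), it gives
$$|F|\ge\sum_j|N(R_j)\cap F|-\Big(\sum_j|N(R_j)|-\Big|\bigcup_jN(R_j)\Big|\Big)\ge(3\delta-2\delta)tnp^k.$$

(G3) fails with probability at most $n^{2m}e^{-pm^2}=o(1)$, where $m=\lceil20(\log n)/p\rceil$.

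If $B$ is binomial with mean $\mu$, then Markov's inequality for $e^{\pm B}$ gives $\Pr(B\ge2\mu+x)\le e^{-x}$ and $\Pr(B\le\mu/2-x)\le e^{-x}$. Now (G4), (G5) and (G6) follow from union bounds over at most $n^{|X|}$, $3^n$ and $(n+1)^{5t}$ choices, respectively. ∎

## 3. Cycle partitions with switches

Let $H$ be an edge-coloured graph and $U\subseteq V(H)$. An *$f$-switching system* for $(H,U)$ is a multigraph $J$ on $V(H)$ of maximum degree at most $4$, whose edges are copies of edges of $H$, together with a partition
$$E(J)=E_0\cup\bigcup_{u\in U}(E_u^+\cup E_u^-).$$
We require that for every $U'\subseteq U$ the edge set
$$E_0\cup\bigcup_{u\in U'}E_u^-\cup\bigcup_{u\in U\setminus U'}E_u^+\tag{2}$$
avoids $U'$ and forms a partition of $V(H)\setminus U'$ into at most $f$ monochromatic cycles. Here a one-vertex cycle is an isolated vertex, and a two-vertex cycle is a pair of parallel edges.

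**Lemma 4.** *For all $r\ge2$ and $\alpha\ge1$, the following holds for all sufficiently small $\rho>0$. Let $H$ be any $r$-coloured graph with independence number at most $\alpha$, and let $U\subseteq V(H)$ be $\rho$-random. With probability at least $1/2$, the pair $(H,U)$ has an $f$-switching system, where*
$$f=5(\alpha r)^2+25(\alpha r)^2\log(\alpha r).$$

The proof builds on the triangle cycles of [7] and the induction on the independence number in [14]. We need some preparation.

A cycle of length at least three in a graph $\Gamma$ *supports* a set $A$ if it avoids $A$ and has pairwise disjoint edges $e_a$ ($a\in A$) such that $a$ is adjacent in $\Gamma$ to both ends of $e_a$. Any subset of $A$ can then be inserted into the cycle.

A set $L$ is *$\gamma$-anchored* in an $N$-vertex graph $\Gamma$ if $\Gamma$ has a $2\gamma N$-connected subgraph $M$ such that the neighbourhood of each vertex of $L$ contains at least $\gamma N$ disjoint edges of $M$.

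**Lemma 5.** *Let $0<\gamma<1$ and $N\ge4/\gamma$, and let $L$ be $\gamma$-anchored in an $N$-vertex graph. If $\emptyset\ne A\subseteq L$ and $|F|+4|A|/\gamma\le\gamma N/2$, then $A$ is supported by a cycle that avoids $F$ and has at most $3|A|/\gamma$ vertices.*

*Proof.* Choose the edges $e_a$ greedily in $M$. Then join them in cyclic order by paths in $M$, each with between $1$ and $1/\gamma$ internal vertices. This uses at most $3|A|/\gamma$ vertices. At every step we must avoid $F$, $A$ and the vertices already used, which is at most $\gamma N/2$ vertices in all. There are at least $\gamma N$ disjoint candidates for each edge. By Fact 2 there are at least $\gamma N-1$ internally disjoint candidates for each path. So every step succeeds. ∎

**Layering.** Let $\Gamma$ have independence number at most $\alpha$. Suppose that to every $X\subseteq V(\Gamma)$ with $|X|\ge N_0$ we have assigned a set $L(X)\subseteq X$ with $|L(X)|>2\alpha$. Put $X_1=V(\Gamma)$. As long as $|X_j|\ge N_0$, put $L_j=L(X_j)$ and
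$$X_{j+1}=\{v\in X_j:\ v\text{ has fewer than }|L_j|/(2\alpha)\text{ neighbours in }L_j\}.$$
An independent subset of $X_{j+1}$, together with its neighbours, covers at most $\alpha+|L_j|/2<|L_j|$ vertices of $L_j$. It therefore extends to a larger independent subset of $X_j$. So the independence number drops at every step, and the process ends with a set $X_{s+1}$, where $s\le\alpha$ and $|X_{s+1}|<N_0$.

We say that $U$ is *$\sigma$-sparse* in a family of sets if $|U\cap X|\le\sigma|X|$ for every member $X$. If $\sigma<1/N_0$ and $U$ is $\sigma$-sparse in $\{X_1,\dots,X_{s+1}\}$, then $U\cap X_{s+1}=\emptyset$.

**Lemma 6.** *For every $\beta$ there are $\sigma,b>0$ such that every graph $\Gamma$ with independence number at most $\beta$ has a family of at most $\beta+1$ vertex sets with the following property. If $U\subseteq V(\Gamma)$ is $\sigma$-sparse in this family, then $\Gamma-U$ contains at most $\beta$ disjoint cycles, with at most $b|U|$ vertices in total, that support the parts of a partition of $U$.*

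*Proof.* Let $N_0$ be large in terms of $\beta$. By the theorems of Turán and Mader, every $X$ with $|X|\ge N_0$ contains a set $L(X)$ inducing an $(|X|/(16\beta))$-connected graph. Apply the layering with $\beta$ in place of $\alpha$, and take the family $\{X_1,\dots,X_{s+1}\}$.

A vertex of $X_j\setminus X_{j+1}$ has at least $|L_j|/(2\beta)$ neighbours in $L_j$. A maximal matching among these neighbours misses at most $\beta$ of them. Hence $X_j\setminus X_{j+1}$ is $\gamma$-anchored in $\Gamma[X_j]$ for some $\gamma=\gamma(\beta)>0$. Put $b=3/\gamma$ and let $\sigma$ be small.

For $j=s,\dots,1$ in turn, apply Lemma 5 in $\Gamma[X_j]$ to $A=U\cap(X_j\setminus X_{j+1})$, if this set is nonempty. Let $F$ consist of $U\cap X_j$ and the vertices of the cycles already found. The lemma applies because $|A|\le\sigma|X_j|$ and $|F|\le(1+b)\sigma|X_j|$. ∎

*Proof of Lemma 4.* All constants in this proof depend only on $r$ and $\alpha$, and $N_0$ is large.

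**Step 1: anchored sets in one colour.** Let $X\subseteq V(H)$ have size $N\ge N_0$. By Ramsey's theorem and averaging, $H[X]$ contains at least $cN^3$ triangles of one colour, say red, for a constant $c>0$. Call a red edge *heavy* if it lies in at least $cN$ of these triangles. At most $cN^3/2$ of the triangles contain an edge that is not heavy, so there are at least $cN^2/2$ heavy edges.

By Mader's theorem, some $(cN/8)$-connected graph $M$ consists of heavy edges. It has at least $c^2N^2/128$ edges. Thus at least $c'N^3$ pairs $(v,e)\in X\times E(M)$ form a red triangle, where $c'=c^3/128$.

Let $L(X)$ be the set of vertices $v$ in at least $c'N^2/2$ such pairs. Then $|L(X)|\ge c'N$. The red neighbourhood of each vertex of $L(X)$ contains at least $c'N/4$ disjoint edges of $M$. So, for a constant $\gamma>0$, the set $L(X)$ has size at least $\gamma|X|$ and is $\gamma$-anchored in one colour class of $H[X]$.

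Apply the layering to $H$ with these sets, obtaining $X_1,\dots,X_{s+1}$ and $L_1,\dots,L_s$.

**Step 2: auxiliary graphs.** Put $\beta=4\alpha r$. Partition $X_j\setminus X_{j+1}$ into sets $Y_{j,1},\dots,Y_{j,r}$ so that each vertex of $Y_{j,i}$ has at least $2|L_j|/\beta$ neighbours in $L_j$ in colour $i$. Define a graph $\Gamma_{j,i}$ on $Y_{j,i}$ by joining two vertices if they have at least $|L_j|/\beta^2$ common neighbours in $L_j$ in colour $i$.

This graph has independence number less than $\beta$. Otherwise the colour-$i$ neighbourhoods of $\beta$ independent vertices would cover at least $2|L_j|-\binom\beta2|L_j|/\beta^2>|L_j|$ vertices of $L_j$.

Consider the sets $X_j$ together with the families given by Lemma 6 for all the graphs $\Gamma_{j,i}$. This is a bounded number of sets, and none depends on $U$. Let $\sigma$ be a small constant. If $\rho$ is small enough, then by Markov's inequality $U$ is $\sigma$-sparse in this collection with probability at least $1/2$. Fix such a $U$. Note that $U\cap X_{s+1}=\emptyset$.

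**Step 3: choosing the vertices.** In each $\Gamma_{j,i}$ take the cycles given by Lemma 6 for $U\cap Y_{j,i}$, and call them *auxiliary cycles*. They are pairwise disjoint and avoid $U$. At most $b|U\cap X_j|$ of their vertices lie in $X_j$.

The *required pairs* of $\Gamma_{j,i}$ are the edges of its auxiliary cycles, together with $xu$ and $uy$ for every $u\in U\cap Y_{j,i}$ with supporting edge $e_u=xy$. For $j=s,\dots,1$ in turn, do the following.

* For every $i$ and every required pair $vw$ of $\Gamma_{j,i}$, choose a vertex $z_{vw}\in L_j$ joined to both $v$ and $w$ in colour $i$.
* Let $A_j$ consist of $z_{xy},z_{xu},z_{uy}$ for all $u\in U\cap(X_j\setminus X_{j+1})$, where $e_u=xy$. If $A_j\neq\emptyset$, use Lemma 5 to find a cycle $O_j$ supporting $A_j$ in the colour class of $H[X_j]$ in which $L_j$ is anchored.

We choose all these vertices to be distinct, outside $U$ and outside the auxiliary cycles. Throughout stage $j$, the number of vertices of $X_j$ to avoid is $O(|U\cap X_j|)=O(\sigma|X_j|)$, with implied constant independent of $\sigma$. Each $z_{vw}$ has at least $\gamma|X_j|/\beta^2$ candidates, and $|A_j|\le3\sigma|X_j|$. So all choices can be made if $\sigma$ is small.

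**Step 4: the switches.** For $z\in A_j$, let $e_z$ be its supporting edge on $O_j$. To *insert* $z$ means to take the two edges from $z$ to the ends of $e_z$. For $u\in U$ with $e_u=xy$, define the following sets.

* $E_u^+$ consists of the path $x\,z_{xu}\,u\,z_{uy}\,y$, the edges $e_{z_{xu}}$ and $e_{z_{uy}}$, and the edges inserting $z_{xy}$.
* $E_u^-$ consists of the path $x\,z_{xy}\,y$, the edge $e_{z_{xy}}$, and the edges inserting $z_{xu}$ and $z_{uy}$.

Let $E_0$ consist of:

* the paths $v\,z_{vw}\,w$ for all non-supporting edges $vw$ of auxiliary cycles;
* all non-supporting edges of the cycles $O_j$;
* a monochromatic cycle partition, given by Sárközy's theorem, of the vertices of $H-U$ not used so far.

The resulting multigraph has maximum degree at most $4$. For any $U'\subseteq U$, the edge set (2) turns each auxiliary cycle and each $O_j$ into one monochromatic cycle of $H$. Each of $z_{xy},z_{xu},z_{uy}$ is covered exactly once in either position of its switch, and $u$ is covered exactly when $u\notin U'$. The number of cycles is at most
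$$\alpha r\beta+\alpha+25(\alpha r)^2\log(\alpha r)\le f.\qquad∎$$

## 4. Proof of Proposition B

Let $\rho\le\min\{1,\lambda\}/(80r^2)$ be small enough for Lemma 4 with $\alpha=3r-2$. Put $\delta=\rho/(400r^3)$, and let $C$ be large in terms of $r$ and $\delta$. Write
$$D=np^r\ge C\log n,\qquad \ell=\lceil\log n/\log\log n\rceil+1.$$
Thus $\ell=o(\log n)$. Fix a graph $G$ satisfying Lemma 3 with $k=r$, an $r$-colouring of it, and $Q$ and $\mathcal P$ as in the proposition.

### 4.1 Closed sets

A vertex is *$F$-safe* if every $r$-set containing it has fewer than $3\delta D$ common neighbours in $F$. A set $F$ is *closed* if every vertex outside $F$ is $F$-safe. Vertices inside $F$ may be $F$-safe too.

**Lemma 7.** *Every set $F$ with $|F|\le(\log n)/p$ lies in a closed set $F^*$ such that at most $2r|F|/(\delta D)$ vertices of $G$ are not $F^*$-safe.*

*Proof.* Start with $B=\emptyset$. While some $r$-set $R\not\subseteq B$ has at least $3\delta D$ common neighbours in $F\cup B$, add the vertices of $R$ to $B$. The chosen $r$-sets are distinct. So after $t$ steps (G2) gives
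$$\delta D\min\{t,\delta/p\}\le|F|+rt.$$
For $t=\lceil\delta/p\rceil$ this would imply $\delta^2D\le\log n+2r$, which is false. Hence the process stops at some $t<\delta/p$, and the same inequality gives $t\le2|F|/(\delta D)$. Put $F^*=F\cup B$. Every vertex outside $B$ is $F^*$-safe, and $|B|\le rt$. ∎

### 4.2 Linked pairs

Call a path *short* if it has at least one and at most $2\ell$ internal vertices. Let $U\subseteq V$ and let $i$ be a colour. Distinct vertices $u,v$ are *$(i,U)$-linked* if the following holds:

> Whenever $F_1,F_2$ are closed sets and both $u$ and $v$ are $F_1$-safe and $F_2$-safe, there is a short $u$–$v$ path of colour $i$ whose internal vertices lie in $U\setminus(F_1\cup F_2)$.

This property is increasing in $U$. Call $U$ *rich* if every $r$-set has at least $\rho D/4$ common neighbours in $U$.

The next lemma is a robust form of the cascade argument of [10], as simplified in [4].

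**Lemma 8.** *If $U$ is rich, then among any $3r-1$ vertices some two are $(i,U)$-linked for some colour $i$.*

*Proof.* Suppose that a set $S$ of $3r-1$ vertices is a counterexample. For each pair in $S$ and each colour, fix two closed sets witnessing that the pair is not linked in that colour. For $u\in S$, let $F_u$ be the union of all the witnesses for pairs containing $u$. This is a union of at most $6r^2$ closed sets. The vertex $u$ is safe for each of them, and so is every vertex outside $F_u$. Hence, for every $r$-set $R$,
$$|N(R)\cap F_u|\le18r^2\delta D\quad\text{if }u\in R\text{ or }R\not\subseteq F_u.\tag{3}$$

Let $W_i^j(u)$ be the set of vertices reachable from $u$ by a path of colour $i$, with between $1$ and $j$ edges, all of whose vertices other than $u$ lie in $U\setminus(S\cup F_u)$. For distinct $u,v\in S$,
$$W_i^\ell(u)\text{ and }W_i^\ell(v)\text{ are disjoint, and no edge of colour }i\text{ joins them.}\tag{4}$$
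Otherwise there would be a short $u$–$v$ path of colour $i$ with interior in $U\setminus(F_u\cap F_v)$. This is impossible, because $F_u\cap F_v$ contains both witnesses for $u,v,i$.

Call a vertex $x$ *$j$-full with owners* $(w_1,\dots,w_r)\in S^r$ if $x\in W_i^j(w_i)$ for every colour $i$. Fix $S'\subseteq S$ with $|S'|=2r-1$. Let $a_j$ be the largest number of vertices that are $j$-full with one common tuple of owners from $S'$. We claim that
$$a_\ell\ge20(\log n)/p.\tag{5}$$

Take an $r$-set $R\subseteq S'$. By richness and (3), it has a common neighbour $y\in U\setminus S$ outside $\bigcup_{w\in R}F_w$. By (4), the $r$ edges from $y$ to $R$ have distinct colours. So $y$ is $1$-full, and $a_1\ge1$.

Now let $j<\ell$, and let $A$ be a set of $a_j$ vertices that are $j$-full with owners $w_1,\dots,w_r\in S'$. Choose a set $B\subseteq S'$ of $r-1$ vertices containing no owner. Each $x\in A$ lies outside $S$ and outside every $F_{w_i}$. By (3), the $r$-set $B\cup\{x\}$ therefore has at least
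$$\rho D/4-3r-36r^3\delta D\ge3\delta D$$
common neighbours $y\in U\setminus S$ that lie outside $F_w$ for all $w\in B\cup\{w_1,\dots,w_r\}$.

Consider such a $y$. If $xy$ has colour $c$, then $y\in W_c^{j+1}(w_c)$. If $b\in B$ and $by$ has colour $i$, then $y\in W_i^1(b)$. Since $w_c\notin B$, (4) shows that these $r$ edges have distinct colours. So $y$ is $(j+1)$-full with owners in $S'$.

Apply (G2) to the $r$-sets $B\cup\{x\}$ with $x\in A$, and then take the most popular tuple of owners. As $C$ is large,
$$a_{j+1}\ge(2r)^{-r}\delta D\min\{a_j,\delta/p\}\ge\min\{a_j\log n,\ 20(\log n)/p\}.$$
Since $(\log n)^{\ell-1}\ge n$, this proves (5).

By (5) there is a set $A$ of at least $20(\log n)/p$ vertices that are $\ell$-full with common owners $(w_i)$. At least $2r-1$ vertices of $S$ are not among these owners. Applying (5) to them gives a second such set $A'$, with owners $(w_i')$. By (4), $A$ and $A'$ are disjoint. By (G3), some edge joins them. If this edge has colour $i$, it contradicts (4) for $w_i$ and $w_i'$. ∎

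Now let $U$ be a $\rho$-random subset of $V$. Define an $r$-coloured graph $H$ on $Q$ as follows. Join $u$ and $v$ if, for some colour $i$,
$$\Pr\big(u,v\text{ are not }(i,U)\text{-linked}\big)\le n^{-3},$$
and give the edge $uv$ one such colour. The graph $H$ depends on the distribution of $U$ but not on its outcome.

**Lemma 9.** *$H$ has independence number at most $3r-2$.*

*Proof.* Suppose that $S$ is an independent set of size $3r-1$. Consider the events "$u,v$ are not $(i,U)$-linked", for all pairs in $S$ and all colours. There are at most $5r^3$ of them. Each is decreasing and has probability greater than $n^{-3}$. By Harris's inequality, they hold simultaneously with probability at least $n^{-15r^3}$.

When they all hold, $U$ is not rich, by Lemma 8. But by (G1) and Chernoff's bound, $U$ fails to be rich with probability at most $n^re^{-\rho D/16}<n^{-15r^3}$. This is a contradiction. ∎

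### 4.3 Embedding and setting the switches

We can fix an outcome of $U$ with the following properties.

1. $(H,U\cap Q)$ has an $f$-switching system $J$ with $f\le900r^4\log r$.
2. For every edge of $H$, of colour $i$ say, its ends are $(i,U)$-linked.
3. $|U\cap P|\le\lambda|P|$ for all $P\in\mathcal P$.

Indeed, by Lemmas 4 and 9, property 1 fails with probability at most $1/2$. Here $\alpha r=3r^2-2r\le\min\{3r^2,r^3\}$, so $f\le45r^4+675r^4\log r$. Property 2 fails with probability at most $1/n$. By Markov's inequality, property 3 fails with probability at most $20r^2\rho/\lambda\le1/4$.

**Ordering the switches.** For $u\in U\cap Q$, let $V_u$ be the set of ends of the edges in $E_u^+\cup E_u^-$. Every vertex lies in at most four of the sets $V_u$.

Let $X\subseteq U\cap Q$ be nonempty. By Lemma 7, fewer than $|X|/4$ vertices are not $X^*$-safe. So for some $u\in X$, all vertices of $V_u$ are $X^*$-safe. Starting from $X=U\cap Q$, repeatedly remove such a vertex, and list the vertices in reverse order of removal. We obtain an ordering $u_1,\dots,u_q$ of $U\cap Q$ and closed sets
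$$F_j\supseteq\{u_1,\dots,u_j\}$$
such that all vertices of $V_{u_j}$ are $F_j$-safe.

Put $F_0=\emptyset$. This set is closed, and every vertex is $F_0$-safe. Define $j(e)=0$ for $e\in E_0$, and $j(e)=j$ for $e\in E_{u_j}^+\cup E_{u_j}^-$.

**Embedding all edges of $J$.** For $e\in E(J)$, consider the short paths in $G$ that join the ends of $e$, have the colour of $e$, and have interior in $U\setminus F_{j(e)}$. Let $\mathcal H_e$ be the family of their interiors.

We check Haxell's condition. Let $\emptyset\ne I\subseteq E(J)$ and $|T|\le4\ell|I|$. Since $|I|\le2|Q|\le2K/p$ and $\ell=o(\log n)$, Lemma 7 applies to $T$. The number of vertices that are not $T^*$-safe is at most
$$\frac{8r\ell|I|}{\delta D}<\frac{|I|}4.$$
As $J$ has maximum degree at most $4$, both ends of some $e\in I$ are $T^*$-safe. They are also $F_{j(e)}$-safe. By property 2, some member of $\mathcal H_e$ avoids $T$.

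Haxell's theorem now gives paths $P_e$ ($e\in E(J)$) of the kind described, with pairwise disjoint interiors.

**Setting the switches.** Declare the edges of $E_0$ *active*, and put $U'=\emptyset$. For $j=1,\dots,q$ in turn, do the following.

* If $u_j$ is an internal vertex of $P_e$ for some edge $e$ that is already active, add $u_j$ to $U'$ and activate $E_{u_j}^-$.
* Otherwise, activate $E_{u_j}^+$.

If $e$ is activated at step $j$ or later, then $u_j\in F_{j(e)}$, so $u_j$ is not an internal vertex of $P_e$. Moreover, all internal vertices lie in $U$. Hence the final set $U'$ is *exactly* the set of vertices of $Q$ that are internal to the path of an active edge.

The active edges form the set (2). They therefore partition $Q\setminus U'$ into at most $f$ monochromatic cycles. Replace each active edge $e$ by $P_e$. The interiors of these paths are nonempty and pairwise disjoint, they avoid $Q\setminus U'$, and they cover $U'$. So we obtain at most $f$ disjoint monochromatic cycles of $G$ whose vertex set $Z$ contains $Q$.

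Finally, $|Z|\le(1+4\ell)|Q|\le(\log n)/p$ and $Z\setminus Q\subseteq U$. By property 3, $Z$ satisfies (1). This proves Proposition B. ∎

## 5. Proof of Proposition A

Fix a graph $G$ satisfying Lemma 3 with $k=2$ and a constant $\delta=\delta(r)$ specified below, and fix an $r$-colouring of it. Lemmas 10 and 11 use only (G4) and (G5), so their constants do not depend on $\delta$. The constant $C$ is chosen last. Note that $(\log n)/p\le np/C$ and $(\log n)/p=o(n)$.

We use the sparse regularity lemma of Kohayakawa and Rödl [9] in its standard multicolour form (see also [11]):

> For all $\varepsilon>0$ and $r$ there are $\eta>0$ and $T$ such that the following holds. Suppose that an $r$-coloured graph on $N\ge T$ vertices satisfies $e(X,Y)\le3p|X||Y|$ for all disjoint $X,Y$ of size at least $\eta N$. Then all but at most $\varepsilon N$ of its vertices can be partitioned into $t$ clusters of equal size $m$, where $1/\varepsilon\le t\le T$, so that all but at most $\varepsilon t^2$ pairs of clusters are regular in every colour.

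Here *regular* means that passing to subsets of size at least $\varepsilon m$ changes the density by at most $\varepsilon p$.

By (G5), the lemma applies to every induced subgraph of $G$ on at least $n/2$ vertices, and every pair of clusters has density at least $p/3$. The *reduced graph* has the clusters as vertices. Its edges are the pairs that are regular in every colour, and each edge receives the majority colour of its pair. If $\varepsilon\le1/(12r)$, and $X,Y$ are subsets of size at least $\varepsilon m$ of two clusters joined in colour $i$, then the number of edges of colour $i$ between them satisfies
$$e_i(X,Y)\ge p|X||Y|/(4r).\tag{6}$$

### 5.1 An absorber

Here we follow the scheme of [1]: clean to obtain a minimum degree condition, deduce expansion, and deduce Hamiltonicity.

**Lemma 10.** *There are a constant $a=a(r)>0$ and sets $A\subseteq S\subseteq V$, with $|A|\ge an$ and $|S|\le n/4$, such that $S\setminus(A'\cup Z)$ is spanned by a monochromatic cycle whenever $A'\subseteq A$ and $|Z|\le(\log n)/p$.*

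*Proof.* Put $h=20\Lambda$, and apply the regularity lemma to $G$ with $\varepsilon$ small in terms of $h$ and $r$. By the theorems of Turán and Ramsey, the reduced graph has a monochromatic, say red, clique on $h$ clusters. Let $S_0$ be their union, and put $s=|S_0|=hm\le n/4$.

A set $X\subseteq S_0$ with $|X|\ge\varepsilon s$ has at least $\varepsilon m$ vertices in some cluster. So by (6),
$$\text{fewer than }m+h\varepsilon m\le2m\text{ vertices of }S_0\text{ have no red neighbour in }X.\tag{7}$$

Starting from $S_0$, repeatedly delete a vertex with fewer than $pm/(8r)$ red neighbours in the current set. Suppose that some cluster loses $\lceil\varepsilon m\rceil$ vertices, and consider the first time this happens. Any other cluster still has at least $m/2$ vertices, and these two sets contradict (6). So the process ends with a set $S$ of size at least $(1-\varepsilon)s$ and red minimum degree at least $pm/(8r)$.

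Let $A$ be a $\frac14$-random subset of $S$. By Chernoff's bound, we can fix $A$ so that $|S|/5\le|A|\le|S|/3$ and every vertex of $S$ has at least $pm/(16r)$ red neighbours in $S\setminus A$. Since $m\ge n/(2T)$, we have $|A|\ge an$ for some $a=a(r)>0$.

Consider the red graph on $S'=S\setminus(A'\cup Z)$. It has at least $s/2$ vertices. As $|Z|\le np/C$, its minimum degree is at least $pm/(32r)$. We check the conditions of [6].

Suppose that a nonempty set $X\subseteq S'$ with $|X|<\varepsilon s$ has fewer than $\Lambda|X|$ external neighbours. Applying (G4) to $X$ together with its neighbours gives
$$\frac{pm}{64r}\le(\Lambda+1)^2\varepsilon h\,pm+2(\Lambda+1)\log n,$$
which is false. If $\varepsilon s\le|X|<|S'|/(2\Lambda)$, then by (7) the set $X$ has at least $|S'|-|X|-2m\ge|S'|/2\ge\Lambda|X|$ external neighbours. Finally, $|S'|/(2\Lambda)\ge5m$, so by (7) any two disjoint sets of size at least $|S'|/(2\Lambda)$ are joined by a red edge. Hence the red graph on $S'$ is Hamiltonian. ∎

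### 5.2 An approximate partition

The next lemma is a standard application of Łuczak's connected matchings [12]. The count $4r^2$ is as in [11].

**Lemma 11.** *Fix $\xi>0$. Every set $X\subseteq V$ with $|X|\ge n/2$ contains at most $4r^2$ disjoint monochromatic cycles that cover all but at most $\xi n$ of its vertices.*

*Proof.* Apply the regularity lemma to $G[X]$ with $\varepsilon$ small, and put $q=\lceil\varepsilon m\rceil$. In the reduced graph, discard the at most $2\sqrt\varepsilon\,t$ clusters with more than $\sqrt\varepsilon\,t$ non-neighbours. Then keep only the edges of monochromatic components with at least $t/(4r)$ clusters. There are at most $4r^2$ such components. The minimum degree is still at least $t-1-3\sqrt\varepsilon\,t-t/4\ge t/2$. So some matching covers all but at most one of the remaining clusters.

Reserve $3q$ vertices in each cluster. For each matching edge, the unreserved vertices of its two clusters contain a path in its colour that misses fewer than $4q$ of them. To see this, run depth-first search in this balanced bipartite graph, as in [3], until the numbers of finished and unvisited vertices are equal. The current path then has equally many vertices on each side. So the number of finished vertices on either side equals the number of unvisited vertices on the other. No edge joins a finished vertex to an unvisited one, so by (6) all four numbers are less than $q$.

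For each component, list its paths cyclically. We join the end of each path to the start of the next, in the colour of the component, as follows. Among the last $2q$ vertices of the first path, take a set $T_0$ of $q$ vertices in one cluster. Among the first $2q$ vertices of the next path, take a set $T'$ of $q$ vertices in a different cluster. Let $W_0,\dots,W_d$ be a path in the component between these two clusters.

For $0<j<d$, let $T_j$ be the set of unused reserved vertices of $W_j$ that have a neighbour in $T_{j-1}$ in this colour. There are at most $t$ connections in total, and each uses at most one reserved vertex per cluster. So by (6) and induction, $|T_j|\ge3q-t-q\ge q$. By (6) again, an edge of this colour joins $T_{d-1}$ to $T'$. Tracing back gives the connection.

After discarding the overhanging ends of the paths, we have at most one cycle per component. At most $\varepsilon n+(2\sqrt\varepsilon\,t+1)m+7qt\le\xi n$ vertices of $X$ are uncovered. ∎

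### 5.3 Reducing to $O(1/p)$ exceptional vertices

Take $a$, $A$ and $S$ from Lemma 10, and put
$$b=\frac{40r}a,\quad k=20r,\quad\theta=\frac a{4k^2b^2},\quad\gamma=\frac\theta{32k^2},\quad\lambda=\frac{\gamma\theta}8,\quad\xi=\frac\theta{100},\quad\delta=\frac\theta6.$$
Let $K_0$ be large in terms of these constants. From now on let $m=\lceil b/p\rceil$, so that $b\le mp\le2b$.

Let $Q_0$ be the set of vertices outside $S$ with fewer than $p|A|/4$ neighbours in $A$. By (G5), $|Q_0|\le8/(ap)$. Partition $V\setminus(S\cup Q_0)$ into $Y_1,\dots,Y_r$ so that each vertex of $Y_i$ has at least $p|A|/(4r)$ neighbours in $A$ in colour $i$.

Following [10], define a graph $\Gamma_i$ on $Y_i$ by joining two vertices if they have at least $\theta np^2$ common neighbours in $A$ in colour $i$.

**Lemma 12.** *Among any $k$ disjoint subsets of $Y_i$, each of size at least $m$, some two have edge density greater than $\theta/2$ between them in $\Gamma_i$.*

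*Proof.* First let the sets $X_1,\dots,X_k$ have size exactly $m$. Let $N_j$ be the set of vertices of $A$ with a colour-$i$ neighbour in $X_j$. By (G5),
$$mp|A|/(4r)\le2pm|N_j|+2n,$$
so $|N_j|\ge|A|/(8r)-n/b\ge|A|/(10r)$. Hence
$$\sum_{j<l}|N_j\cap N_l|\ge\sum_j|N_j|-|A|\ge an.$$
Thus the numbers of common colour-$i$ neighbours in $A$, summed over all pairs of vertices in different sets $X_j$, total at least $an$.

Pairs that are non-adjacent in $\Gamma_i$ contribute at most $\frac12k^2m^2\theta np^2\le an/2$. By (G1), every other pair contributes at most $2np^2$. So the number of edges of $\Gamma_i$ between different sets is at least
$$\frac a{4p^2}\ge\frac{\theta k^2m^2}4>\frac\theta2\binom k2m^2.$$
The average of the $\binom k2$ densities therefore exceeds $\theta/2$. For larger sets, the same follows by averaging over random $m$-subsets. ∎

In particular, $\Gamma_i$ has independence number less than $km$. Splitting a set $X\subseteq Y_i$ with $|X|\ge km$ into $k$ nearly equal parts shows that it spans at least $\frac\theta2(|X|/2k)^2=4\gamma|X|^2$ edges.

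We now split $Y_i$ into *pieces*. Put $X_1=Y_i$. While $|X_j|\ge K_0m$, use Mader's theorem to choose $M_j\subseteq X_j$ inducing a $\gamma|X_j|$-connected subgraph of $\Gamma_i$, and put
$$P_j=M_j\cup\{v\in X_j:\ v\text{ has at least }\theta|M_j|/2\text{ neighbours in }M_j\text{ in }\Gamma_i\},\qquad X_{j+1}=X_j\setminus P_j.$$

We have $|M_j|\ge\gamma|X_j|\ge\gamma K_0m\ge m$, and any two of the sets $M_j$ have density less than $\theta/2$ between them. By Lemma 12, there are fewer than $k$ pieces. The graph $\Gamma_i[P_j]$ is $(\gamma\theta|X_j|/2)$-connected. So every piece $P\subseteq Y_i$ satisfies
$$|P|\ge\gamma K_0m,\qquad\Gamma_i[P]\text{ is }4\lambda|P|\text{-connected}.\tag{8}$$

Let $\mathcal P$ be the family of all pieces, over all colours, so that $|\mathcal P|\le20r^2$. Let $Q$ be the set of vertices that lie neither in $S$ nor in a piece. Then $|Q|\le8/(ap)+rK_0m\le K/p$ for some $K=K(r)$.

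### 5.4 Completing the partition

Let $Z$ satisfy (1). Call a pair of vertices *damaged* if it has at least $\theta np^2/2=3\delta np^2$ common neighbours in $Z$. Since $|Z|\le np/C<\delta^2np$, (G2) shows that there are fewer than $\delta/p\le m$ damaged pairs.

For a piece $P\subseteq Y_i$, let $\Gamma_P$ be obtained from $\Gamma_i[P\setminus Z]$ by deleting all edges that are damaged pairs. Its independence number is at most $(k+1)m$. By (1) and (8), its connectivity is at least $3\lambda|P|-m\ge2\lambda|P|$. By Fact 2, any two of its vertices are joined by at least $\lambda|P|$ internally disjoint paths with at most $1/\lambda$ internal vertices each.

Let $P^\circ$ be a $\xi$-random subset of $P\setminus Z$. Recall that $|P|\ge\gamma K_0m$ and that $K_0$ is large. By Chernoff's bound and a union bound over the pairs in $P$, we can fix $P^\circ$ so that $|P^\circ|\le2\xi|P|$ and every pair has at least
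$$\xi^{1/\lambda}\lambda|P|/2\ge(k+1)m$$
of these paths with interior in $P^\circ$. Then $\Gamma_P[P']$ is $(k+1)m$-connected whenever $P^\circ\subseteq P'\subseteq P\setminus Z$. By the Chvátal–Erdős theorem, it is Hamiltonian.

We partition $G-Z$ in three steps.

**First**, apply Lemma 11 to $V\setminus(S\cup Z\cup\bigcup_PP^\circ)$, which has at least $n/2$ vertices. This gives at most $4r^2$ cycles and leaves at most $\xi n$ vertices of that set uncovered. As $Q\subseteq Z$, each of these uncovered vertices lies in a piece.

**Second**, for each piece $P$, let $P'$ consist of $P^\circ$ and the uncovered vertices from the first step that lie in $P$. Take a Hamilton cycle of each $\Gamma_P[P']$. These cycles have at most $3\xi n$ edges in total. If $P\subseteq Y_i$, then each edge of its cycle has at least $\theta np^2/2$ *candidates*, meaning vertices of $A\setminus Z$ joined to both of its ends in colour $i$.

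We claim that the edges can be assigned distinct candidates. If not, then by Hall's theorem there are $t'$ edges whose candidates form a set $T$ with $|T|<t'$. Some $t=\lceil t'/3\rceil$ of these edges are pairwise disjoint. By (G6),
$$t\theta np^2/2\le6t^2p^2+6t\log n\le(18\xi+6/C)\,tnp^2,$$
which is false for large $C$.

Subdivide every edge by its assigned candidate. This gives at most $20r^2$ disjoint monochromatic cycles of $G$. They cover exactly the sets $P'$ and some set $A'\subseteq A\setminus Z$.

**Third**, the remaining vertices of $G-Z$ form the set $S\setminus(A'\cup Z)$. By Lemma 10, one monochromatic cycle spans it.

In total we have used at most $4r^2+20r^2+1\le25r^2$ cycles. This proves Proposition A, and hence Theorem 1. ∎

**Remark.** Theorem 1 determines the threshold but not the optimal number of cycles. Near the threshold, that number lies between $\Omega(r^2)$, by [4], and $O(r^4\log r)$.

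## References

1. P. Araújo, M. Pavez-Signé and N. Sanhueza-Matamala, Ramsey numbers of cycles in random graphs, arXiv:2208.13028.
2. D. Bal and L. DeBiasio, Partitioning random graphs into monochromatic components, *Electron. J. Combin.* 24 (2017); arXiv:1509.09168.
3. I. Ben-Eliezer, M. Krivelevich and B. Sudakov, Long cycles in subgraphs of (pseudo)random directed graphs, *J. Graph Theory* 70 (2012).
4. M. Bucić, D. Korándi and B. Sudakov, Covering graphs by monochromatic trees and Helly-type results for hypergraphs, *Combinatorica* 41 (2021); arXiv:1902.05055.
5. V. Chvátal and P. Erdős, A note on Hamiltonian circuits, *Discrete Math.* 2 (1972).
6. N. Draganić, R. Montgomery, D. Munhá Correia, A. Pokrovskiy and B. Sudakov, Hamiltonicity of expanders: optimal bounds and applications, arXiv:2402.06603.
7. P. Erdős, A. Gyárfás and L. Pyber, Vertex coverings by monochromatic cycles and trees, *J. Combin. Theory Ser. B* 51 (1991).
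8. P. Haxell, A condition for matchability in hypergraphs, *Graphs Combin.* 11 (1995).
9. Y. Kohayakawa, Szemerédi's regularity lemma for sparse graphs, in *Foundations of Computational Mathematics*, Springer, 1997.
10. D. Korándi, F. Mousset, R. Nenadov, N. Škorić and B. Sudakov, Monochromatic cycle covers in random graphs, *Random Structures Algorithms* 53 (2018); arXiv:1712.03145.
11. R. Lang and A. Lo, Monochromatic cycle partitions in random graphs, *Combin. Probab. Comput.* 30 (2021); arXiv:1807.06607.
12. T. Łuczak, $R(C_n,C_n,C_n)\le(4+o(1))n$, *J. Combin. Theory Ser. B* 75 (1999).
13. W. Mader, Existenz $n$-fach zusammenhängender Teilgraphen in Graphen genügend großer Kantendichte, *Abh. Math. Sem. Univ. Hamburg* 37 (1972).
14. G. N. Sárközy, Monochromatic cycle partitions of edge-colored graphs, *J. Graph Theory* 66 (2011).
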